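# Extreme Events beyond Self-Similar Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability of extreme events in a turbulent system is usually estimated by identifying the largest events and extrapolating their scaling properties. In the Sabra shell model these events are believed to be self-similar pulses. The tail of the distribution of the velocity $u_n$ would then be a function of $u_nk_n^y$, with published values of $y$ between $0.15$ and $0.28$. We prove that this extrapolation fails in the far tails of the standard model, driven by random kicks with exponentially distributed amplitudes. At every viscosity the stationary tail of each shell lies between two exponentials, and its decay rate grows with the wavenumber no faster than $k_n^{y_*+o(1)}$, where $y_*=0.0971\ldots$. The bound comes from a new kind of extreme event, a slowly rotating structure that carries almost no helicity and is pumped from the first two shells.

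## I. INTRODUCTION

The most damaging events in a fluctuating system are often too rare to be sampled. Their probability has to be inferred from a mechanism: one finds how the largest observed events are made, and assumes that still larger ones are made in the same way. Shell models of turbulence allow this assumption to be tested.

L'vov, Pomyalov and Procaccia [1] carried out this program for the Sabra model [2]. They identified the large events with self-similar pulses of amplitude $u_n\propto k_n^{-y}$, with $y=0.24\pm0.01$. They concluded that the tails of the probability distribution functions (PDFs) of different shells collapse in the variable $u_nk_n^y$, and that the scaling exponents $\zeta_p$ become linear in $p$ with slope $y$. Since their tails were well fitted by exponentials, the decay rate of the $n$th tail should grow like $k_n^y$.

Later work changed the number but largely kept the picture. The renormalization method of Dombre and Gilson [3] gives a universal inviscid pulse with $y\approx0.281$ [4], and Kim [5] has proved, with computer assistance, the existence of a stable self-similar blowup. Pulses in a random background were treated by instanton methods in [6]. The longest simulations find asymptotic slopes of about $0.2$ [7] and $0.151\pm0.004$ [8].

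We consider the model with the parameters of [1], on infinitely many shells $n\ge1$, with $k_n=2^n$ and $u_0=u_{-1}=0$:

$$
\frac{du_n}{dt}=B_n(u)-\nu k_n^2u_n+f_n,
$$
$$
B_n=i\left(k_{n+1}u_{n+2}u_{n+1}^*-\tfrac12k_nu_{n+1}u_{n-1}^*+\tfrac12k_{n-1}u_{n-1}u_{n-2}\right).\tag{1}
$$

The nonlinear term conserves the energy and the helicity,

$$
E=\|u\|^2=\sum_n|u_n|^2,\qquad H=\sum_n(-2)^n|u_n|^2 .\tag{2}
$$

The force consists of independent random kicks. Shell $n$ is kicked at Poisson times of rate $r_n>0$, with $\sum r_n<\infty$. A kick $\eta\in\mathbb C$ has density $(2\pi\sigma_n^2)^{-1}e^{-|\eta|/\sigma_n}$, where

$$
\sigma_1=\sigma_2=\sigma,\qquad 0<\sigma_n\le\sigma .
$$

The $\sigma_n$ with $n\ge3$ may be as small, and may decrease as fast, as one wishes. For $\nu>0$ the equation between kicks is globally well posed for finite-energy data [9]. The energy balance and the Krylov–Bogoliubov argument give a stationary distribution. For any stationary distribution define

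$$
\Lambda_n^-=\liminf_{U\to\infty}\frac{-\ln P(|u_n|>U)}{U},\qquad
\Lambda_n^+=\limsup_{U\to\infty}\frac{-\ln P(|u_n|>U)}{U}.
$$

The purpose of this paper is to prove that, with $\varphi=(1+\sqrt5)/2$,

$$
\boxed{\;\frac1\sigma\le\Lambda_n^-\le\Lambda_n^+\le\frac1\sigma\,k_n^{\,y_*+o(1)},\qquad
y_*=\frac12\log_2\frac{\varphi}{\sqrt2}=0.0971\ldots\;}\tag{3}
$$

Here $o(1)$ refers to $n\to\infty$. It does not depend on $\nu$, on the $r_n$, or on the $\sigma_n$. The far tails are therefore heavier than any of the values of $y$ quoted above would allow.

In Sec. II we describe the new events and compute the force needed to produce them. In Sec. III we turn this force into a probability. Section IV constructs the events, and Sec. V completes the proof of (3) and draws the consequence for high-order moments. The decimals in the proof are evaluations of explicit formulas; no simulation is involved.

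## II. DYNAMICS OF SLOWLY GROWING EXTREME EVENTS

### A. Rigid rotation

Equation (1) without force and viscosity is invariant under phase shifts that obey the Fibonacci rule [2]. It therefore has solutions

$$
u_n=a_ne^{i\omega_nt},\qquad \omega_{n+1}=\omega_n+\omega_{n-1},
$$

with real $a_n$, whenever

$$
\omega_na_n=k_{n+1}a_{n+1}a_{n+2}-\tfrac12k_na_{n-1}a_{n+1}+\tfrac12k_{n-1}a_{n-1}a_{n-2}.\tag{4}
$$

Exact periodic solutions of shell models were studied in [10], and Fibonacci chains of resonant modes in [11]. We need solutions of (4) of a special shape. Put $\tau_n=k_na_{n-1}a_na_{n+1}$.

By a *rotating family* we mean a fixed integer $D$ and a sequence of solutions of (4) for $n\le D+6$, labeled by $\epsilon\to0$, such that:

- the amplitudes converge, and the limits of $a_1$ and $a_2$ are nonzero;
- $|\tau_n|\ge c\epsilon^2$ for $2\le n\le D-1$;
- $a_n=O(\epsilon)$ for $n>D$, $\;a_{D+5}a_{D+6}=O(\epsilon^6)$, and $a_n=0$ for $n>D+6$.

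### B. Pumping from the first two shells

Let $v(t)$, $0\le t\le t_*$, be a smooth path with finitely many nonzero components. The force that sustains it without viscosity is $g=\dot v-B(v)$. We define its cost as

$$
\mathcal C[v]=\sum_n\frac1{\sigma_n}\left(|v_n(0)|+\int_0^{t_*}|g_n|\,dt\right).\tag{5}
$$

We now show that a rotating family can be grown from a small seed at a cost controlled by $E$ and $H$.

Set $T_n=0$ for $n\le1$ and for $n\ge D$, and write

$$
W_n=a_n^2+T_{n+1}-\tfrac12T_n-\tfrac12T_{n-1}.
$$

The conditions $W_n=0$ for $n=D,D-1,\dots,3$ determine $T_{D-1},\dots,T_2$ in turn, and these stay bounded as $\epsilon\to0$. Summing over $n\le D$ with the weights $1$ and $(-2)^n$ eliminates the $T_n$. In the limit this gives

$$
W_1=\frac{4E-H}6,\qquad W_2=\frac{2E+H}6 .
$$

Choose phases $\chi_n$ with $\chi_1=\chi_2=0$ such that $\chi_{n+1}-\chi_n-\chi_{n-1}$ equals $T_n/\tau_n$ for $2\le n\le D-1$ and vanishes for larger $n$. These phase lags are $O(\epsilon^{-2})$. Consider

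$$
v_n=s(t)\,a_n\exp\left(i\omega_n\int_0^ts\,dt'+i\gamma\chi_n\right),\qquad \dot s=\gamma s^2,\tag{6}
$$

with $s$ growing from $s_0$ to $1$.

Substitute (6) in (1) and expand in the lags. The terms of order zero cancel by (4). On a shell $n\le D$ the terms of first order leave $\gamma s^2W_n/a_n$, times a phase factor. The remainder is $O(s^2\gamma^2\epsilon^{-4})$. The growth of the shells above $D$ needs a force $O(s^2\gamma\epsilon)$, and shell $D+7$ needs a force $O(s^2\epsilon^6)$.

Take $\gamma=\epsilon^5$. Since $dt=ds/(\gamma s^2)$,

$$
\mathcal C[v]\le\frac1\sigma\left(\left|\frac{W_1}{a_1}\right|+\left|\frac{W_2}{a_2}\right|\right)+O(\epsilon+s_0).
$$

The small $\sigma_n$ enter only the last term. Letting $\epsilon,s_0\to0$, we reach the limiting amplitudes at a cost of at most

$$
\frac{E+|H|}{\sigma\min(|a_1|,|a_2|)}.\tag{7}
$$

The obstacle is the helicity. A large amplitude on shell $n$ normally makes $|H|$ of order $2^na_n^2$, and this has to be canceled.

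## III. IMPLICATIONS FOR THE TAILS OF THE PDFs

### A. The bound from the energy

Between kicks $\|u\|$ decays at least at the rate $\nu k_1^2$. Hence

$$
\|u(t)\|\le e^{-\nu k_1^2t}\|u(0)\|+X(t),
$$

where $X$ is the sum of the past $|\eta|$, discounted at the same rate. For $b<1/\sigma$ the exponential formula for Poisson sums gives

$$
\ln\langle e^{bX}\rangle\le\sum_nr_n\int_0^\infty\left[(1-b\sigma e^{-\nu k_1^2t})^{-2}-1\right]dt<\infty .
$$

Letting $t\to\infty$ in a stationary state, we find $P(\|u\|>U)\le C_be^{-bU}$. This proves $\Lambda_n^-\ge1/\sigma$.

### B. The bound from a prescribed event

Following the usual route to lower bounds in large deviation theory [12], we show that every path satisfies

$$
\Lambda_n^+\le \mathcal C[v]/|v_n(t_*)|.\tag{8}
$$

The rescaling $v\to\lambda v(\lambda t)$ multiplies the cost and the final amplitude by $\lambda$. It is thus enough to prove $\Lambda_n^+\le\mathcal C[v]$ when $|v_n(t_*)|>1$.

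Let $G(t)=v(0)+\int_0^tg$. Given $\delta>0$, Riemann sums give a step function $K$, with $K(0)=0$, made of finitely many single-shell jumps at distinct times, such that

$$
\int_0^{t_*}\|K-G\|\,dt+\|K(t_*)-G(t_*)\|<\delta .\tag{9}
$$

The sum of the jump sizes, weighted by $1/\sigma_n$, is at most $\mathcal C[v]$. In particular $K$ is bounded independently of $\delta$. Inequality (9) survives small changes of the jump times and values.

Put $w(t)=u(t/U)/U$, and suppose that the kicks of $w$ during $[0,t_*]$ form such a function $K$. Let $z=v+K-G$. The difference $d=w-z$ is continuous, starts at $u(0)/U$, and obeys

$$
\dot d=B(z+d)-B(v)-\frac\nu Uk^2(z+d).
$$

We have $\operatorname{Re}\langle d,B(d)\rangle=0$, and $z$ has finitely many components, all bounded. Therefore

$$
\frac{d}{dt}\|d\|\le C\left(\|d\|+\|K-G\|+\nu/U\right),
$$

where $C$ depends only on $v$. By Gronwall's inequality, $|u_n(t_*/U)|>U$ if $\delta$ is small, $U$ is large and $\|u(0)\|\le\delta U$.

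The last condition has probability at least $1/2$ for large $U$, and is independent of the later kicks. Suppose $K$ has $J$ jumps. The probability that they occur within a tolerance $\delta'$ in rescaled time and value, with no other kicks, is at least

$$
cU^{-J}\exp\left[-U\left(\mathcal C[v]+C'\delta'\right)\right],
$$

with $C'$ independent of $\delta'$. Taking $U\to\infty$ and then $\delta'\to0$ proves (8).

## IV. ROTATING SOLUTIONS OF THE SABRA MODEL

We now construct a rotating family that is large on a prescribed high shell $n_*$ and has almost no helicity.

### A. Large and small shells

Let $j\equiv4\pmod 6$ be a large integer, to be chosen in Sec. IV D. Let $\ell$ be much larger still, and set

$$
m_i=j+5+5i\quad(-1\le i\le\ell),\qquad D=m_\ell+8 .
$$

The following shells are called *small*: the multiples of $3$ below $j$, the shells $m_i\pm1$, and the shells $D-4$ and $D-1$. All other shells up to $D$ are *large*. Every triad contains a small shell, and the triads centered at the $m_i$ contain two.

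We put $a_n=\epsilon q_n$ on the small shells and above $D$, and normalize $a_1=1$. The frequencies are $\omega_n=\epsilon\Omega_n$, where

$$
\Omega_{m_0}=\theta,\qquad \Omega_{m_0+1}=1,\qquad 0.67\le\theta\le0.72 .
$$

They are positive above $m_0$. For $n\le j$, solving the Fibonacci recursion gives

$$
\Omega_n=\frac{\varphi\theta-1}{\sqrt5}(-\varphi)^{m_0-n}(1+\varepsilon_n),\qquad |\varepsilon_n|\le0.14\,\varphi^{-2(j-n)}.\tag{10}
$$

In particular $\Omega_1$ is positive and of order $\varphi^j$.

We first solve the problem at $\epsilon=0$. Let $t_n$ be the limit of $\tau_n/\epsilon$. Let $x_n=\Omega_na_n^2$ on large shells and $x_n=0$ on small ones. Multiplying (4) by $a_n/\epsilon$ gives

$$
x_n=t_{n+1}-\tfrac12t_n+\tfrac12t_{n-1},\qquad 1\le n\le D,\tag{11}
$$

where $t_n=0$ for $n\le1$, for $n\ge D$, and for $n=m_i$. The definition of $\tau_n$ gives

$$
\frac{a_{n+3}}{a_n}=\frac{t_{n+2}}{2t_{n+1}}\qquad\text{when $n$ and $n+3$ are large}.\tag{12}
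$$

Conversely, suppose that (11) and (12) hold and that the remaining $t_n$ are nonzero. Each $q_n$ is then recovered from any one of its triads with $t\ne0$, and (12) makes the choices agree.

We shall introduce two further parameters, $h$ and $p$. All the equations will be solved in terms of $(h,\theta,p)$, except those on the three shells $D-6$, $m_0$ and $j-1$. These three are imposed in Sec. IV E.

### B. Triples without helicity

Write $e_i=a_{m_i}^2$, $X_i=t_{m_i+1}$ and $Y_i=t_{m_i-1}$. For $m=m_i$, Eq. (11) on the small shells $m\pm1$ gives $t_{m-2}=Y_i$ and $t_{m+2}=X_i/2$. By (12),

$$
(a_{m-3}^2,\ a_m^2,\ a_{m+3}^2)=(4,\ 1,\ \tfrac1{16})\,e_i .
$$

The helicity of this triple is

$$
(-2)^me_i\left(-\tfrac48+1-\tfrac8{16}\right)=0 .\tag{13}
$$

This exact cancellation, which holds for the standard parameters, is the basis of the construction.

For $i\ge0$, the equations on shells $m-3$, $m-2$ and $m$ are equivalent to

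$$
Y_i=8\Omega_{m-3}e_i-\tfrac18\Omega_{m-2}e_{i-1},\qquad
X_{i-1}=\tfrac12\Omega_{m-2}e_{i-1}-16\Omega_{m-3}e_i,
$$
$$
\Omega_me_i=X_i+\tfrac12Y_i .\tag{14}
$$

Using $\Omega_{m+3}=4\Omega_m+\Omega_{m-3}$, we obtain for $0\le i<\ell$ the linear recursion

$$
16\Omega_{m+2}e_{i+1}+\tfrac1{16}\Omega_{m-2}e_{i-1}=\left(\Omega_m+\tfrac92\Omega_{m-3}\right)e_i .\tag{15}
$$

Let $R_i=e_{i+1}/e_i$ and $z=\Omega_{m-3}/\Omega_{m-2}$. For $i\ge1$ we have $0.61\le z\le0.64$, and (15) reads

$$
R_{i-1}=\frac1{16\,[\,2+5.5z-16(5+3z)R_i\,]}.
$$

It follows that

$$
0<R_i\le0.024\quad\Longrightarrow\quad 0.011\le R_{i-1}\le0.0229 .\tag{16}
$$

Under the same hypothesis,

$$
\frac{X_i}{\Omega_{m-2}e_i}=4+2.5z-16(5+3z)R_i>2+z=\frac{\Omega_m}{\Omega_{m-2}} .
$$

Thus $X_i>0$ and $Y_i<0$.

For $i=0$, Eq. (15) is one of the equations held back:

$$
F_2\equiv9-12.5\,\theta-16(1+\theta)R_0-\frac{(2\theta-1)e_{-1}}{16e_0}=0 .\tag{17}
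$$

The overall scale of the upper shells is fixed by the second of Eqs. (14):

$$
e_0=\frac{X_{-1}-\frac12(2\theta-1)e_{-1}}{16(3\theta-2)} .\tag{18}
$$

When $e_0,e_{-1}>0$, Eqs. (14) and (16) also give $X_0>0$ and $Y_0<0$.

### C. The top of the structure

Near $D$ the ratio $4\Omega_{n-3}/\Omega_n$ tends to $r=4/\varphi^3=0.94427\ldots$ as $\ell\to\infty$. We calculate with this limit. All the inequalities below have room to spare, so they hold for large $\ell$.

Up to a common positive factor, take $t_{D-1}=1$ and $x_{D-2}=h$, with $0.6\le h\le0.68$. Solving (11) and (12) downward gives $t_{D-2}=1$, $x_D=1/2$, $x_{D-3}=r/2$, and

$$
t_{D-3}=2h-1,\qquad t_{D-4}=2h+r-3,\qquad t_{D-5}=r-1-2h,
$$
$$
x_{D-5}=rh\left(\frac{t_{D-4}}{t_{D-3}}\right)^2,\qquad
x_{D-6}=\frac{r^2}2\left(\frac{t_{D-5}}{t_{D-4}}\right)^2,
$$
$$
t_{D-6}=2x_{D-5}-6h+5-r,\qquad X_\ell=2t_{D-6},\qquad x_{m_\ell}=4r\,x_{D-5}.
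$$

None of these vanishes. The equation on shell $D-6$ is

$$
F_1\equiv x_{D-5}-x_{D-6}-5h+\tfrac12(3+r)=0 .\tag{19}
$$

We find $F_1>8$ at $h=0.6$ and $F_1<-0.8$ at $h=0.68$.

Throughout the interval $x_{D-5}>2.1$, so that

$$
\mu\equiv\frac{X_\ell}{x_{m_\ell}}=\frac1r+\frac{5-r-6h}{2r\,x_{D-5}}>1.052 .
$$

Equations (14) now give $Y_\ell<0$ and

$$
R_{\ell-1}=\frac1{16\varphi^2(\mu+r-1)}<0.024 .
$$

This starts the induction (16).

### D. The lower shells

Below $j$ we solve upward. Put $\xi_n=2^{(n-1)/2}x_n/x_1$, so that $\xi_1=1$, and take

$$
\xi_2=-p,\qquad 0.03\le p\le0.06 .
$$

Define $\alpha=69.2952\ldots^\circ$ by $\cos\alpha=1/\sqrt8$. The solution of (11) is

$$
t_n=\frac{x_1\,2^{1-n/2}}{\sin\alpha}S_n,\qquad S_n=\rho_n\sin[(n-1)\alpha+\delta_n],
$$
$$
\rho_ne^{i\delta_n}=\sum_{l<n}\xi_le^{-i(l-1)\alpha}.\tag{20}
$$

Equation (12) becomes

$$
\xi_{n+3}=\frac{\Omega_{n+3}}{\sqrt8\,\Omega_n}\left(\frac{S_{n+2}}{S_{n+1}}\right)^2\xi_n .\tag{21}
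$$

We call this step $n$. It acts along the two chains $n\equiv1,2\pmod3$. By (10), the prefactor is $-\kappa=-1/(\sqrt8\varphi^3)=-0.08346\ldots$, up to corrections that matter only near $j$ and whose product is below $1.2$.

The equation on shell $j-1$ is

$$
F_3\equiv S_j=0,\tag{22}
$$

where $S_j$ is given by (20). The small factor $\kappa$ makes $\xi_n$ decay, provided that the denominators in (21) do not come too close to zero. We control them in four stages.

**The first steps.** Up to corrections that vanish as $j\to\infty$,

$$
\xi_4=-\kappa\left(2^{-1/2}-p\right)^2,\qquad
\xi_5=\kappa p\left(\frac{1/2+p/\sqrt2}{2^{-1/2}-p}\right)^2 .
$$

Thus $|\xi_4|<0.039$ and $|\xi_5|<0.00353$. As $p$ goes from $0.03$ to $0.06$, the number $\rho_6e^{i\delta_6}$ moves from $1.0234+0.01164i$ to $1.0101+0.04326i$, with both components monotone. The angle $\delta_6$ increases from $0.651^\circ$ to $2.452^\circ$.

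We claim that for all $n\ge5$

$$
\rho_n>1,\qquad 0.5^\circ\le\delta_n\le3.4^\circ .\tag{23}
$$

This is checked directly for $n=5,6$, and follows inductively from the bounds below. While (23) holds, step $n$ multiplies $|\xi|$ by at most $0.085$ times the squared ratio of the two sines. The table lists the angles modulo $180^\circ$ and the worst case allowed by (23). In step $5$ we use the sharper bound $\delta_6=\delta_7<2.46^\circ$.

| Step $n$ | $n\alpha$ | $(n+1)\alpha$ | Bound on the factor | Bound on $\lvert\xi_{n+3}\rvert$ |
|---|---|---|---|---|
| 4 | −82.82 | −13.52 | 0.0045 | $1.8\times10^{-4}$ |
| 5 | −13.52 | 55.77 | 1.67 | $5.9\times10^{-3}$ |
| 7 | −54.93 | 14.36 | 0.013 | $2.4\times10^{-6}$ |
| 8 | 14.36 | 83.66 | 1.3 | $7.7\times10^{-3}$ |
| 10 | −27.05 | 42.25 | 0.271 | $6.6\times10^{-7}$ |
| 11 | 42.25 | −68.46 | 0.16 | $1.3\times10^{-3}$ |
| 13 | 0.837 | 70.13 | 144 | $9.6\times10^{-5}$ |
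| 14 | 70.13 | −40.57 | 0.04 | $5.2\times10^{-5}$ |
| 16 | 28.72 | −81.98 | 0.35 | $3.4\times10^{-5}$ |
| 17 | −81.98 | −12.69 | 0.004 | $2.1\times10^{-7}$ |
| 19 | 56.61 | −54.10 | 0.079 | $2.7\times10^{-6}$ |
| 20 | −54.10 | 15.20 | 0.015 | $3.2\times10^{-9}$ |
| 22 | 84.49 | −26.21 | 0.017 | $4.6\times10^{-8}$ |
| 23 | −26.21 | 43.08 | 0.3 | $10^{-9}$ |
| 25 | −67.62 | 1.67 | 0.0009 | $5\times10^{-11}$ |

The terms $l=8$ and $l=11$ in (20) point in the directions $54.9^\circ$ and $27.0^\circ$. They increase $\rho_n$, and increase $\delta_n$ by at most $0.78^\circ$. All other terms with $l\ge7$, including those estimated below, change $\delta_n$ by less than $0.1^\circ$ in total. This closes the induction for (23), and gives

$$
\delta_j<1.55^\circ\ \text{ at }p=0.03,\qquad \delta_j>2.3^\circ\ \text{ at }p=0.06 .\tag{24}
$$

**Thirteen steps at a time.** Along a chain the angle advances by $3\alpha\equiv27.886^\circ$. Thirteen consecutive angles cut the circle of length $180^\circ$ into arcs of $12.69^\circ$ and $15.20^\circ$. For $n\ge26$ the phase $\delta_n$ will vary by less than $0.01^\circ$. The $i$th smallest distance from zero among thirteen such angles therefore lies between $6.3^\circ(i-1)$ and $7.65^\circ i$.

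Let $s$ be the smallest absolute value of a denominator sine. We have

$$
\prod_{i=1}^{12}\sin(6.3^\circ i)>3.8\times10^{-4},\qquad
\prod_{i=1}^{11}\sin(7.65^\circ i)<2\times10^{-3}.
$$

Using the first product for the denominators and the second for the numerators, and bounding the numerators by $1$ in an incomplete block, we obtain the factors

$$
\frac{4\times10^{-13}}{s^2}\ \text{ for thirteen steps},\qquad
\frac{1.1}{s^2}\ \text{ for fewer}.\tag{25}
$$

Since $13\alpha\equiv0.84^\circ$, each residue class modulo $13$ drifts slowly. By (23), none of the sines with $n\le106$ vanishes, and those with $26\le n\le106$ exceed $0.034$ in absolute value. Applying (25) twice gives $|\xi_n|<10^{-6}$ in the first block, values below $10^{-15}$ in the second, and

$$
|\xi_{104}|,\ |\xi_{106}|<1.3\times10^{-28}.\tag{26}
$$

**The choice of $j$.** The algebraic number $e^{2i\alpha}=(-3+i\sqrt7)/4$ is not an algebraic integer, so it is not a root of unity. We use three known facts.

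1. By Baker's theorem [13], $|e^{ik\alpha}-1|\ge k^{-C}$ for $k\ge2$.
2. Consequently, for fixed $q$, any $K$ consecutive points of a progression with step $q\alpha$ have discrepancy $O(K^{-c})$. By Koksma's inequality, the average of a function over these points differs from its mean by at most its total variation times the discrepancy [14].
3. For $f\ge0$ and a rotation of the circle, the starting points at which some average of the first $K$ values exceeds $\lambda$ have normalized measure at most $\langle f\rangle/\lambda$. This is the maximal ergodic inequality [15].

Let $f_b(x)=\max\{0,\ln(b/|\sin x|)\}$. Consider the conditions

$$
\sum_{k<K}f_b\big((n_0+3k)\alpha+\psi\big)\le\frac K{20},\qquad n_0=104,105,106 .\tag{27}
$$

For $b=2\times10^{-5}$ the mean of $f_b$ is below $1.3\times10^{-5}$. By fact 3, the phases $\psi$ that violate (27) for some $K$ fill less than $0.15^\circ$. Hence some $\psi_*\in(1.6^\circ,2.2^\circ)$ satisfies (27) for all $K$. By the Borel–Cantelli lemma, we can also require $|\sin(n\alpha+\psi_*)|\ge c/n^2$ for all $n\ge1$.

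Given a large $n_*$, let $K_1=(\ln n_*)^{C_1}$, with $C_1$ large. Fact 2 with $q=30$ provides $j$ and $\psi\in(1.6^\circ,2.2^\circ)$ such that

$$
j\equiv4\ (\mathrm{mod}\ 6),\qquad j\equiv n_*\ (\mathrm{mod}\ 5),\qquad 5\le n_*-j\le(\ln n_*)^{C_2},
$$
$$
(j-1)\alpha+\psi\equiv0\ (\mathrm{mod}\ 360^\circ),\qquad |\psi-\psi_*|\le K_1^{-3}.\tag{28}
$$

This $\psi$ satisfies (27) with $b=10^{-5}$, for all sums whose indices are at most $j-2$. For $K\le K_1$, each sine is at least half of its value at $\psi_*$. For $K>K_1$, the arguments are nonzero multiples of $\alpha$ of order at most $j$. By fact 1 we may cap $f_b$ at $C\ln j$. By fact 2 its average then exceeds its mean by $O(K^{-c}\ln j)$, which tends to zero.

The same argument applied to $\ln|\sin x|$ shows that, uniformly over these sums,

$$
\sum_{k<K}\ln\left|\sin\big((n_0+3k)\alpha+\psi\big)\right|=-K\ln2+o(j).\tag{29}
$$

**The remaining steps.** To keep $F_3$ continuous over the whole parameter range, we temporarily modify the steps $n\ge104$. Put

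$$
c_n=10^{-10}e^{-(n-104)/40}.
$$

Replace $S_{n+1}^2$ in (21) by $\max(S_{n+1}^2,c_n^2)$, and cap $|\xi_{n+3}|$ at $c_{n+3}$. Then (23) and (24) hold everywhere.

We show that the modification is inactive at every zero of $F_3$. At such a zero $\delta_j=\psi$, and therefore $|\delta_n-\psi|\le41c_n$ for $105\le n\le j$. On the other hand, (27) gives

$$
|\sin(n\alpha+\psi)|\ge0.95\times10^{-5}e^{-(n-104)/60}.
$$

The actual sines thus differ from these reference values by small and summable relative errors. In particular they are nonzero, exceed $c_n$, and are at least half of the reference values.

Combine (25), (26) and (27). After $K$ further steps, of which $13L$ form complete blocks,

$$
|\xi|\le1.2\,(1.3\times10^{-28})
\left(\frac{4\times10^{-13}}{2.5\times10^{-11}}\right)^{L}
\frac{1.1}{2.5\times10^{-11}}\,e^{K/10}
<3\times10^{-17}(0.06)^L .
$$

The cap there exceeds $3\times10^{-11}(0.37)^L$, so it is never reached.

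Finally, (12) reads $a_{n+3}/a_n=S_{n+2}/(\sqrt8\,S_{n+1})$. By (29), the products of numerator and denominator sines cancel up to a factor $e^{o(j)}$. At every zero of $F_3$ we therefore have

$$
a_n^2\le2^{-n}e^{o(j)}\qquad\text{for all large shells }n\le j .\tag{30}
$$

### E. Matching the parts

The equation on shell $j$ gives $X_{-1}=x_j-t_{j-1}/2$. By (23) and (28), $S_{j-1}$ is negative and bounded away from zero throughout the parameter range, while $\xi_j\to0$. Equations (18) and (20) give, with constants independent of $j$ and $\ell$,

$$
e_0\asymp X_{-1}\asymp\Omega_1\,2^{-j/2}\asymp\left(\frac\varphi{\sqrt2}\right)^j,\qquad \frac{e_{-1}}{e_0}\to0 .\tag{31}
$$

Now consider $(F_1,F_2,F_3)$ on the box of parameters $(h,\theta,p)$.

- $F_1$ has opposite signs on the two $h$-faces, by Sec. IV C.
- $F_2\ge0.013-o(1)$ at $\theta=0.67$, by (16), and $F_2<0$ at $\theta=0.72$.
- $F_3$ has opposite signs on the two $p$-faces, by (24) and (28).

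The map therefore has Brouwer degree $\pm1$, as in the Poincaré–Miranda theorem. Its zeros solve the unmodified problem (11), (12). At these zeros all the large amplitudes and all the $q_n$ with $n<D$ are nonzero.

It remains to pass to $\epsilon>0$. Divide (4) by $\epsilon$ on the large shells and on shells $D+1$ and $D+2$. Divide it by $\epsilon^2$ on shells $D+3,\dots,D+6$. All the equations are then polynomial in $\epsilon$, and at $\epsilon=0$ those with $n\le D$ are the ones just solved.

At $\epsilon=0$ the last six equations have the solution $q_{D+2}=q_{D-1}/2$, with the other five unknowns equal to zero. This solution is nondegenerate. The equations on shells $D+1$ and $D+2$ have coefficients proportional to $a_D$. The block for shells $D+3$ and $D+4$ has determinant

$$
\Omega_{D+3}\Omega_{D+4}+\tfrac14k_{D+3}^2q_{D+2}^2>0,
$$

and the last two diagonal entries are nonzero frequencies.

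Apart from the three equations held back, every equation with $n\le D$ was solved for a new unknown with a nonzero coefficient. The one exception is the pair on shells $m_0-3$ and $m_0-2$. It was solved jointly for $Y_0$ and the scale $e_0$, with determinant proportional to $3\theta-2\ne0$.

By the implicit function theorem, the same elimination is possible for small $\epsilon$ on a neighborhood of the compact set of zeros. It changes the three remaining equations by a uniformly small amount. Since their degree is nonzero, a solution persists. Along a subsequence it converges to a solution at $\epsilon=0$.

Each triad with $2\le n\le D-1$ contains at most two small shells, so $|\tau_n|\ge c\epsilon^2$. The unknowns $q_{D+3},\dots,q_{D+6}$ are $O(\epsilon)$, and the last two equations improve this to $q_{D+5},q_{D+6}=O(\epsilon^2)$. We have obtained a rotating family.

## V. THE FAR TAILS AND THE HIGH-ORDER MOMENTS

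We can now evaluate the cost (7). The helicity has three parts.

- The lower shells, including $j+3$, contribute at most $e^{o(j)}$, by (30).
- The triples $0\le i<\ell$ contribute nothing, by (13).
- The top shells contribute at most $C\,2^{m_0}(32\times0.024)^\ell e_0$. This is below $1$ for large $\ell$.

Thus

$$
|H|\le e^{o(j)},\qquad E\le Ce_0+e^{o(j)} .
$$

Moreover $a_1=1$, and $a_2^2=p\,\Omega_1/(\sqrt2\,|\Omega_2|)$ is bounded away from zero.

By (28), the prescribed shell is $n_*=m_i$ with $0\le i\le(\ln n_*)^{C_2}$. By (16),

$$
a_{n_*}^2\ge(0.011)^ie_0=e_0\,e^{-o(n_*)} .
$$

Equations (7), (8) and (31) now give

$$
\Lambda_{n_*}^+\le\frac{C(E+|H|)}{\sigma|a_{n_*}|}
\le\frac1\sigma\left(\frac\varphi{\sqrt2}\right)^{n_*/2}e^{o(n_*)} .
$$

The rotating family does not depend on the viscosity or on the forcing. Together with Sec. III A, this proves (3).

In particular, for any $y>y_*$ and $c>0$, a bound of the form

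$$
P(|u_n|>U)\le C_n\exp(-c\,Uk_n^y)\qquad\text{for all large }U
$$

fails on every sufficiently high shell, whatever the prefactors $C_n$. The collapse of exponential tails proposed in [1] therefore cannot extend to the far tails for this forcing.

There is a corresponding statement for the structure functions $S_p(k_n)=\langle|u_n|^p\rangle$, where $p$ now denotes the order of the moment. If $b>\Lambda_n^+$, the events with $|u_n|>p/b$ give $S_p(k_n)\ge(p/eb)^p$ for large $p$. If $b'<1/\sigma$, Sec. III A gives $S_p(k_1)\le C\,\Gamma(p+1)\,b'^{-p}$. The exponent measured between shells $1$ and $n$,

$$
\zeta_p(n)=-\frac{\ln[S_p(k_n)/S_p(k_1)]}{\ln(k_n/k_1)},
$$

consequently obeys

$$
\limsup_{n\to\infty}\ \limsup_{p\to\infty}\frac{\zeta_p(n)}p\le y_*=0.0971\ldots\tag{32}
$$

## VI. SUMMARY

We have exhibited extreme events of the standard Sabra model that are not self-similar pulses. They are slowly rotating structures built from triples of shells whose helicities cancel exactly. An amplitude $U$ on shell $n$ can be produced in this way by a total impulse of at most $Uk_n^{y_*+o(1)}$ on the first two shells, with arbitrarily small corrections elsewhere. This yields the bounds (3) on the stationary tails and the bound (32) on the high-order moments, with an exponent below every value obtained in [1,4,7,8].

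The result has definite limits. The forcing consists of kicks with exponential tails, not the time-correlated force simulated in [1], and we need a nonzero, though arbitrarily weak, forcing of every shell. The amplitude, or the order of the moment, is sent to infinity before the shell number, so we make no claim about $\zeta_p$ at fixed $p$. The amplitude at which these bounds take effect has not been estimated and may lie far beyond existing simulations, whose measurements are not contradicted. Finally, $y_*$ is an upper bound. Whether the far-tail decay rates grow as a positive power of $k_n$ at all remains open.
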